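\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sym}{sym}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Var}{Var}
\title{Inference for High-Dimensional Signal-to-Noise Ratios\\ without a Model for the Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In a dense linear model with $p>n$, EigenPrism and related confidence intervals for the noise level and the signal-to-noise ratio require the covariance of the covariates. For worst-case coefficients, doing without it is known to be impossible once $p\ge n^{1+c}$. We show that this obstruction disappears when the coefficients have random signs, even if their magnitudes are arbitrary and depend on the design. A single convex program gives an interval that is valid in finite samples conditionally on \emph{every} design matrix. Over a class that also allows local dependence among the coefficients, it has minimax length for every design, up to a constant. If the rows are i.i.d.\ from any bounded distribution, with arbitrary unknown correlations, the length is at most $\sqrt p/n$ up to a logarithm. For every Gaussian design, the interval is within a logarithm of the best one that knows the covariance, and it has length $O(n^{-1/2})$ when $p=O(n)$. Finally, for polygenic traits and well-conditioned $\Sigma$, we find the exact asymptotic minimax variance of heritability estimation under an unknown genetic architecture. It equals $2\cdot\mathbf 1^\top(\Sigma\circ\Sigma)^{-1}\mathbf 1/n^2$ and is attained without knowing $\Sigma$.

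\smallskip\noindent\textbf{Keywords.} Heritability, Linkage disequilibrium, Minimax confidence intervals, Signal-to-noise ratio, Variance estimation
\end{abstract}

\section{Introduction}
\subsection{Problem Statement}
We observe a matrix $X\in\R^{n\times p}$, $n\ge2$, with rows $x_i$ and columns $X_j$, together with
\[y=X\beta+\varepsilon .\]
We want an interval $\mathcal C$ for the noise variance $\sigma^2$ such that
\begin{equation}\label{cover}
\PP(\sigma^2\in\mathcal C\mid X)\ge1-\alpha\qquad\text{for every }X .
\end{equation}
Intervals for the signal strength $\theta^2=\beta^\top\Sigma\beta$, where $\Sigma=\E x_ix_i^\top$, and for the ratio $\rho=\theta^2/(\theta^2+\sigma^2)$ follow from it (Section~\ref{deriv}).

If $X$ has rank $n$ and $\beta$ is an unrestricted fixed vector, any noise vector can be written as a signal. So \eqref{cover} needs some assumption. The case to keep in mind is that \emph{the magnitudes $|\beta_j|$ are arbitrary and the signs are independent fair coins}. More generally, let $\mathcal P(v)$ be the class of laws under which, given $X$,
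\begin{equation}\label{model}
\beta=\sum_a\xi_ab_a,\qquad\varepsilon_i=\sigma\xi_i',\qquad\sigma^2+\sum_a\|b_a\|_1^2\le v .
\end{equation}
Here the finitely many vectors $b_a\in\R^p$ are unknown and may depend on $X$. The variables $\xi_a,\xi'_i$ are independent, with mean zero, variance one and fourth moment at most $3$. (A larger bound on the fourth moment changes only constants.)

Random signs correspond to $b_j=|\beta_j|e_j$, and the constraint is then $\sigma^2+\|\beta\|_2^2\le v$. Independent Gaussian coefficients with $p$ unrelated variances are also included. In both cases, for standardized columns, $v$ can be taken to be the variance of the response. General vectors $b_a$ allow dependence. For example, an unobserved causal variable that is a combination of a few covariates gives all of them the same random factor. We treat $v$ as given until Section~\ref{scale}.

\subsection{Motivation}
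Janson, Barber and Cand\`es (2017) introduced EigenPrism, which gives intervals for $\theta^2$, $\sigma^2$ and $\rho$ with no sparsity assumption. Its theory requires Gaussian rows with a known covariance. In their main application the covariates are genotypes, which are discrete and strongly correlated. They found the covariance too hard to estimate, substituted the identity, and checked the result by simulation. They asked for coverage guarantees under more general designs. They also suggested that correlations should do little harm unless $\beta$ is chosen adversarially.

The adversarial case has since been shown to be hopeless. Even for Gaussian designs with bounded condition number, $\rho$ cannot be estimated consistently if $\Sigma$ is unknown and $p\ge n^{1+c}$ (Verzelen and Gassiat, 2018). With no eigenvalue conditions, consistency already fails when $p$ is a large constant multiple of $n$ (Kong and Valiant, 2018).

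Geneticists instead model the coefficients as independent and random. The standard estimators also specify how $\Var(\beta_j)$ varies with $j$. They are biased when this \emph{architecture} is misspecified and the covariates are correlated (Speed et al., 2012; Ma and Dicker, 2019). So one tradition needs the covariance and the other needs the architecture. We show that once the signs are random, neither is needed.

\subsection{Main Result}
We define a number $\delta(X)$ as the value of a second-order cone program and prove the following.
\begin{enumerate}
\item \emph{Every design matrix.} The program gives an interval of length $O(v\,\delta(X))$ that satisfies \eqref{cover} on $\mathcal P(v)$. No valid procedure does better by more than a constant factor (Theorem~\ref{t1}).
\item \emph{Every bounded design distribution.} For i.i.d.\ rows with bounded entries, $\delta(X)\lesssim\sqrt{n+p}\,\log(np)/n$. Nothing is assumed about the dependence among columns or the eigenvalues of $\Sigma$, and $p$ can be replaced by an effective rank (Theorem~\ref{t2}).
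\item \emph{Every Gaussian covariance.} Knowing $\Sigma$ would shorten the interval by at most a logarithmic factor. For $p\ge n$, the worst case of $\delta(X)\wedge1$ over all $\Sigma$ has exact order $1\wedge\sqrt{p\log(ep/n)}/n$, and it occurs at $\Sigma=I$ (Theorem~\ref{t3}).
\item \emph{The exact constant.} For independent polygenic effects, well-conditioned $\Sigma$ and $n\ll p\ll n^2/\log^2n$, the minimax variance is $2v^2M/n^2$ with $M=\mathbf 1^\top(\Sigma\circ\Sigma)^{-1}\mathbf 1$. An estimator that does not use $\Sigma$ attains it and gives asymptotically exact intervals (Theorem~\ref{t4}).
\end{enumerate}
Thus consistent inference is possible up to $p\approx n^2$, the same limit as for a known identity covariance.

\subsection{Related Work}
For fixed $\beta$ and known $\Sigma$, the rate $\sqrt{n+p}/n$ is attained by Dicker (2014) and is minimax (Verzelen and Gassiat, 2018). For unknown $\Sigma$ with bounded spectrum, Kong and Valiant (2018) and Chen, Liu and Mukherjee (2024) obtain consistency through polynomial approximation of $\Sigma^{-1}$. Lu (2026) finds the minimax rate for a linear functional when $p/n$ is bounded and exceeds one, and it is polynomially slower than $n^{-1/2}$. These results allow every fixed $\beta$, so they neither contain ours nor are contained in them.

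The random-effects approach to heritability from marker data is due to Yang et al.\ (2010). Bonnet et al.\ (2015) and Jiang et al.\ (2016) analyze it for sparse effects and independent covariates. Ma and Dicker (2019) remove the dependence on the architecture when $\Sigma$ is known. Hou et al.\ (2019) do so when the sample covariance has rank below $n$, and they apply their estimator one chromosome at a time. Recent work includes Azriel et al.\ (2025), Gal et al.\ (2026) and Wang and Lin (2026). The closest precursor of our approach is the LDAK method of Speed et al.\ (2012), which chooses marker weights so that the weighted sums of squared correlations are approximately constant. Theorem~\ref{t4} shows that the population version of those equations determines the efficiency bound. We know of no earlier interval for $p>n$ with a coverage and width guarantee when both the correlations and the architecture are arbitrary and unknown.

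Several ideas are borrowed. Unbiased quadratic estimation of variance components is due to Rao (1971), and the estimator in Theorem~\ref{t4} is his, with one component per covariate. Juditsky and Nemirovski (2016) choose quadratic estimators by convex programming. The duality behind Theorem~\ref{t1} follows the pattern of Donoho (1994). Bounding the value of a program by a feasible point built from the unknown $\Sigma$ is the device of Javanmard and Montanari (2014). Random signs are a familiar assumption in sparse recovery (Cand\`es and Plan, 2009). The fact that about $n^2$ variances can be identified from an $n\times n$ covariance matrix is used in signal processing (Fengler et al., 2021).

\section{Constructing a Confidence Interval for $\sigma^2$}
We write $\|\cdot\|$ for the Euclidean norm, $\|W\|_1=\sum_{j,l}|W_{jl}|$, $\sym W=(W+W^\top)/2$, and $\circ$ for the entrywise product. The letters $c,C$ denote positive universal constants, and $\alpha\le1/4$ throughout.

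\subsection{Theory}
For a symmetric $n\times n$ matrix $A$, define the norm
\[N_X(A)=\max\Big\{\|A\|_F,\ \max_j\|AX_j\|,\ \max_{j,l}|X_j^\top AX_l|\Big\}.\]
Suppose $\tr A=1$, and consider the statistic $T=y^\top Ay$. Under \eqref{model},
\begin{equation}\label{bias}
|\E(T\mid X)-\sigma^2|=\Big|\sum_a(Xb_a)^\top A(Xb_a)\Big|\le vN_X(A).
\end{equation}
Write $y=F\xi$, where $F$ has columns $\sigma e_i$ and $Xb_a$, and $\xi$ collects all the variables in \eqref{model}. With $Q=F^\top AF$, the variance of $\xi^\top Q\xi$ is $2\|Q\|_F^2+\sum_k(\E\xi_k^4-3)Q_{kk}^2$. Hence
\begin{equation}\label{var}
\tfrac12\Var(T\mid X)\le\sigma^4\|A\|_F^2+2\sigma^2\sum_a\|AXb_a\|^2+\sum_{a,a'}\big(b_a^\top X^\top AXb_{a'}\big)^2\le v^2N_X(A)^2 .
\end{equation}
Both bounds involve only the observed design. We therefore solve
\begin{equation}\label{prog}
\delta(X)=\min\{N_X(A):A=A^\top,\ \tr A=1\},
\end{equation}
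compute $T$ from a minimizer, and report
\begin{equation}\label{ci}
\mathcal C=\Big[\,T\pm\big(1+\sqrt{2/\alpha}\big)\,v\,\delta(X)\,\Big]\cap[0,v].
\end{equation}
Note that $\delta(X)\ge n^{-1/2}$, since $\tr A\le\sqrt n\|A\|_F$.

\subsection{Coverage}
Let $L(X)$ be the infimum of the worst-case expected length over $\mathcal P(v)$, taken over all intervals with coverage $1-\alpha$ on $\mathcal P(v)$ at the design $X$.

\begin{theorem}\label{t1}
For every $n$, $p$ and $X$, the interval \eqref{ci} satisfies \eqref{cover} on $\mathcal P(v)$, and
\[\tfrac1{32}\,v\,(\delta(X)\wedge1)\le L(X)\le2\big(1+\sqrt{2/\alpha}\big)\,v\,(\delta(X)\wedge1).\]
The lower bound holds even if all variables are Gaussian and each $b_a$ has at most two nonzero entries.
\end{theorem}
Coverage and the upper bound follow from \eqref{bias}, \eqref{var} and Chebyshev's inequality. The lower bound is proved in Appendix~\ref{aA}. So $\delta(X)$, which can be computed before $y$ is collected, tells us how well the design separates signal from noise.

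\subsection{Width}
Some designs cannot separate them at all. If $XX^\top=pI$, then $\delta(X)\ge1$. The next theorem shows that independent sampling of bounded rows rules this out, whatever the population looks like.

\begin{theorem}\label{t2}
Let the rows of $X$ be i.i.d.\ from any distribution on $[-B,B]^p$, $B\ge1$, with $\Sigma_{jj}\le1$ for all $j$. Put $d_\lambda=\tr\{\Sigma(\Sigma+\lambda I)^{-1}\}$. Then for every $\lambda>0$,
\[\E(\delta(X)\wedge1)\le C\Big(\lambda+\frac{B\sqrt{n+d_\lambda}\,\log(np)}{n}\Big).\]
In particular, $\E(\delta(X)\wedge1)\le CB\sqrt{n+\rank\Sigma}\,\log(np)/n$.
\end{theorem}
The proof is in Appendix~\ref{aB}. The idea is that a statistician who knew $\Sigma$ could whiten the design and use a moment estimator like Dicker's. That estimator is a quadratic form in $y$, and its matrix has small $N_X$. We cannot compute this matrix, but the program \eqref{prog} is guaranteed to find one at least as good.

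Standardized genotypes with minor allele frequency at least $f$ have $B\lesssim f^{-1/2}$. The theorem then covers any linkage disequilibrium and any population structure from which individuals are sampled independently. The rate $\sqrt p/n$ cannot be improved in general (Appendix~\ref{aD}).

For Gaussian rows we can compare with an oracle at each $\Sigma$ separately. Put $a_j=\Sigma^{1/2}e_j$ and
\[\Delta_0=\min_{\Omega=\Omega^\top}\max\Big\{\frac{\|\Omega\|_F}n,\ \max_j\frac{\|\Omega a_j\|}{\sqrt n},\ \max_{j,l}|a_j^\top(I-\Omega)a_l|\Big\},\qquad\Delta=\Delta_0\vee n^{-1/2}.\]
Taking $\Omega=0$ shows that $\Delta\le1$. Let $L_\Sigma$ be the minimax expected length in the following easier problem: $\Sigma$ is known, the $b_a$ and $\sigma$ may not depend on $X$, and coverage is required only on average over $X$.

\begin{theorem}\label{t3}
Let the rows of $X$ be i.i.d.\ $N(0,\Sigma)$, where $\Sigma$ is any correlation matrix, possibly singular.
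\begin{itemize}
\item[(a)] $L_\Sigma\ge v\Delta/64$ and $\E(\delta(X)\wedge1)\le C\log(np)\,\Delta$.
\item[(b)] If $p\ge n$ and $d=n\vee\rank\Sigma$, then
\[\E(\delta(X)\wedge1)\le C\Big(1\wedge\frac{\sqrt{d\log(ep/n)}}n\Big).\]
When $\Sigma=I$, the reverse inequality holds with $c$ in place of $C$.
\end{itemize}
\end{theorem}
Parts (a) and (b) are proved in Appendices~\ref{aC} and~\ref{aD}. In the regime $p=O(n)$ studied for EigenPrism, part (b) gives length $O(n^{-1/2})$ uniformly over all covariance matrices. It also shows that a factor $\sqrt{\log(ep/n)}$ is unavoidable under the conditional guarantee \eqref{cover}.

\subsection{Computation}
The program \eqref{prog} has $n(n+1)/2$ variables and $O(p^2)$ second-order cone or linear constraints, so it can be solved in polynomial time. Validity does not depend on solving it exactly. Any symmetric $A=A(X)$ of trace one gives a valid interval if $N_X(A)$ replaces $\delta(X)$.

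\section{Derivative Procedures}\label{deriv}
\subsection{Inference on $\theta^2$}
We estimate the signal strength by $\|y\|^2/n-T$. Suppose first that $X$ is fixed with $\|X_j\|^2\le n$, and that the target is $\theta_X^2=\|X\beta\|^2/n$. Then
\[\E\big(\|y\|^2/n-\theta_X^2-\sigma^2\big)^2=\E\big(2\varepsilon^\top X\beta/n+\|\varepsilon\|^2/n-\sigma^2\big)^2\le2v^2/n .\]
Suppose instead that the rows are i.i.d.\ and independent of $(\beta,\varepsilon)$, with $\E x_{ij}^4\le\mu$ and $\mu\ge1$. Conditioning on $\beta$ gives
\begin{equation}\label{total}
\E\big(\|y\|^2/n-\theta^2-\sigma^2\big)^2\le\max_i\E y_i^4/n\le3\mu v^2/n .
\end{equation}
Since $\delta(X)\ge n^{-1/2}$, Chebyshev's inequality and a union bound give intervals for $\theta_X^2$ and $\theta^2$ whose length has the same order as that of \eqref{ci}. The same holds for $\rho$ when $\theta^2+\sigma^2$ is of order $v$.

\subsection{Unknown Total Variance}\label{scale}
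For independent coefficients and $\|X_j\|^2=n$, the smallest admissible $v$ is $\E(\|y\|^2/n\mid X)$. If the coefficients and the noise are Gaussian, then $\|y\|^2/(nv)$ is a convex combination of independent $\chi_1^2$ variables. For $s=1/(2\eta)$,
\[\PP(\|y\|^2/n\le\eta v\mid X)\le e^{s\eta}(1+2s)^{-1/2}\le\sqrt{e\eta}.\]
Replacing $v$ by $\|y\|^2/(n\eta)$ in \eqref{ci} therefore gives coverage at least $1-\alpha-\sqrt{e\eta}$. This interval uses nothing but the data and is valid for every standardized design and every architecture.

\subsection{Genetic Variance Decomposition}
Heritability studies often have $p\gg n$ and many small effects. In this regime we can find the best constant. Let $A^\circ$ minimize $\|A\|_F$ subject to $\tr A=1$ and $X_j^\top AX_j=0$ for all $j$, and let $T^\circ=y^\top A^\circ y$. For independent coefficients, $T^\circ$ is exactly unbiased for $\sigma^2$. Explicitly, $A^\circ$ is proportional to $I-X\diag(\hat w)X^\top$, where
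\[\{(X^\top X)\circ(X^\top X)\}\,\hat w=(\|X_j\|^2)_{j\le p}.\]

Fix $\kappa\ge1$ and $r_n\to0$ with $r_n\ge n/p$. We assume the following.
\begin{itemize}
\item $X=Z\Sigma^{1/2}$, where $Z$ has independent entries with mean zero, variance one and sub-Gaussian norm at most $\kappa$.
\item $\Sigma$ is a correlation matrix with $\|\Sigma\|_\op\le\kappa$ and $\lambda_{\min}(\Sigma\circ\Sigma)\ge1/\kappa$.
\item $p/n\to\infty$ and $p\log^2p/n^2\to0$.
\end{itemize}
Let $\mathcal Q_n$ be the set of laws \eqref{model} with $b_j=\sqrt{\tau_j}e_j$, where $\sigma$ and the $\tau_j$ are nonrandom, $\xi$ is independent of $X$, $\sigma^2+\sum_j\tau_j=v$ and $\max_j\tau_j\le r_nv/n$. Define
\[M=\mathbf 1^\top(\Sigma\circ\Sigma)^{-1}\mathbf 1 .\]

\begin{theorem}\label{t4}
Under these assumptions $A^\circ$ exists with probability tending to one, and $n^2\|A^\circ\|_F^2/M\to1$ in probability. Uniformly over $\mathcal Q_n$,
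\[\frac{T^\circ-\sigma^2}{\sqrt2\,\|A^\circ\|_F\,\|y\|^2/n}\xrightarrow{d}N(0,1).\]
Conversely, for any estimator $\hat\sigma^2$, even one that uses $\Sigma$ and $v$, and any $z>0$,
\[\liminf_n\sup_{\mathcal Q_n}\frac{\E(\hat\sigma^2-\sigma^2)^2}{2v^2M/n^2}\ge1,\qquad\limsup_n\inf_{\mathcal Q_n}\PP\Big(|\hat\sigma^2-\sigma^2|\le\frac{zv\sqrt{2M}}n\Big)\le2\Phi(z)-1 .\]
\end{theorem}
The proof is in Appendix~\ref{aE}. The error in \eqref{total} is negligible in this regime, so
\[1-\frac{T^\circ}{\|y\|^2/n}\ \pm\ z_{1-\alpha/2}\sqrt2\,\|A^\circ\|_F\]
is an asymptotically exact interval for $\rho$.

The number $M$ is the maximum of $(\tr W)^2/\|W\|_F^2$ over matrices $W=\Sigma^{1/2}\diag(w)\Sigma^{1/2}$. Consequently
\[p^2/\|\Sigma\|_F^2\le M\le p,\]
with $M=p$ only if $\Sigma=I$. The left side is the effective number of markers that governs the variance when all $\tau_j$ are known to be equal (Visscher et al., 2014). The right side governs the variance of methods that whiten by a known $\Sigma$. Not knowing the architecture raises the effective number of markers to $M$, and not knowing $\Sigma$ costs nothing further.

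\section{Discussion}
For fixed coefficients, an unknown covariance changes what can be learned about the signal-to-noise ratio. Under \eqref{model} with Gaussian rows, it changes the answer by at most a logarithm. For random signs, our guarantee can be read without treating nature as random: for every design and all magnitudes with $\sigma^2+\|\beta\|_2^2\le v$, the coverage averaged over sign patterns is at least $1-\alpha$.

The sign assumption has real content. Assortative mating, for instance, aligns the signs of effects with long-range correlations, and it is not covered. The constants in \eqref{ci} are conservative. We report no numerical experiments, and solving \eqref{prog} at biobank scale would need a specialized algorithm.

Two theoretical questions remain. We do not know whether the logarithm in Theorem~\ref{t3}(a) can be removed when only unconditional coverage is required. Also, the lower bounds in Theorems~\ref{t1} and~\ref{t3} use vectors $b_a$ with two nonzero entries. For strictly independent coefficients, Theorem~\ref{t4} gives the exact answer in the polygenic regime, but a characterization for every design is open.

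\begin{thebibliography}{99}\small
\bibitem{} Azriel, D., Davenport, S. and Schwartzman, A. (2025). Consistency of heritability estimation from summary statistics in high-dimensional linear models. arXiv:2502.11144.
\bibitem{} Bonnet, A., Gassiat, E. and L\'evy-Leduc, C. (2015). Heritability estimation in high dimensional sparse linear mixed models. \emph{Electron. J. Stat.} 9.
\bibitem{} Cand\`es, E. and Plan, Y. (2009). Near-ideal model selection by $\ell_1$ minimization. \emph{Ann. Statist.} 37.
\bibitem{} Chen, X., Liu, L. and Mukherjee, R. (2024). Method-of-moments inference for GLMs and doubly robust functionals under proportional asymptotics. arXiv:2408.06103.
\bibitem{} Cohen, M. B. et al. (2015). Uniform sampling for matrix approximation. \emph{ITCS}.
\bibitem{} de Jong, P. (1987). A central limit theorem for generalized quadratic forms. \emph{Probab. Theory Related Fields} 75.
\bibitem{} Dicker, L. H. (2014). Variance estimation in high-dimensional linear models. \emph{Biometrika} 101.
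\bibitem{} Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22.
\bibitem{} Fengler, A., Haghighatshoar, S., Jung, P. and Caire, G. (2021). Non-Bayesian activity detection, large-scale fading coefficient estimation, and unsourced random access with a massive MIMO receiver. \emph{IEEE Trans. Inform. Theory} 67.
\bibitem{} Foucart, S. and Rauhut, H. (2013). \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser.
\bibitem{} Gal, J., Sankararaman, S. and Rosset, S. (2026). Bias in method-of-moments heritability estimation under model misspecification. arXiv:2611.12615.
\bibitem{} Gluskin, E. D. (1989). Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. \emph{Math. USSR-Sb.} 64.
\bibitem{} Hou, K. et al. (2019). Accurate estimation of SNP-heritability from biobank-scale data irrespective of genetic architecture. \emph{Nat. Genet.} 51.
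\bibitem{} Janson, L., Barber, R. F. and Cand\`es, E. (2017). EigenPrism: inference for high dimensional signal-to-noise ratios. \emph{J. R. Stat. Soc. B} 79.
\bibitem{} Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15.
\bibitem{} Jiang, J., Li, C., Paul, D., Yang, C. and Zhao, H. (2016). On high-dimensional misspecified mixed model analysis in genome-wide association study. \emph{Ann. Statist.} 44.
\bibitem{} Juditsky, A. and Nemirovski, A. (2016). Estimating linear and quadratic forms via indirect observations. arXiv:1612.01508.
\bibitem{} Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. \emph{NeurIPS}.
\bibitem{} Lu, J. (2026). Optimal linear functional estimation for proportionally high-dimensional linear models. arXiv:2610.06875.
\bibitem{} Ma, R. and Dicker, L. H. (2019). The Mahalanobis kernel for heritability estimation in genome-wide association studies. arXiv:1901.02936.
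\bibitem{} Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22.
\bibitem{} Rao, C. R. (1971). Estimation of variance and covariance components: MINQUE theory. \emph{J. Multivariate Anal.} 1.
\bibitem{} Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18.
\bibitem{} Speed, D., Hemani, G., Johnson, M. R. and Balding, D. J. (2012). Improved heritability estimation from genome-wide SNPs. \emph{Am. J. Hum. Genet.} 91.
\bibitem{} Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12.
\bibitem{} van der Vaart, A. and Wellner, J. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\bibitem{} Verzelen, N. and Gassiat, E. (2018). Adaptive estimation of high-dimensional signal-to-noise ratios. \emph{Bernoulli} 24.
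\bibitem{} Visscher, P. M. et al. (2014). Statistical power to detect genetic (co)variance of complex traits using SNP data in unrelated samples. \emph{PLoS Genet.} 10.
\bibitem{} Wang, J. and Lin, X. (2026). Heritability estimation using genetic similarity representation. arXiv:2609.06392.
\bibitem{} Yang, J. et al. (2010). Common SNPs explain a large proportion of the heritability for human height. \emph{Nat. Genet.} 42.
\end{thebibliography}

\appendix
\section{Proof of the lower bound in Theorem~\ref{t1}}\label{aA}
By scaling, we take $v=1$ in all appendices.

\begin{lemma}\label{two}
Let $W$ be symmetric with $\|W\|_1\le1$, and let $D\succeq0$ be diagonal with $\tr D\le1$. Let $s,t>0$ satisfy $s(t\vee1)\le1/4$. There are two Gaussian laws in $\mathcal P(1)$, depending only on $(W,D,s,t)$, whose noise variances differ by $st$. For every $X$, the total variation distance between the corresponding laws of $y$ is at most
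\[\sqrt2\,s\,\|H^{-1/2}(tI-XWX^\top)H^{-1/2}\|_F,\qquad H=I+XDX^\top .\]
Moreover, if $g_j\in\R^n$ and $g_j=0$ whenever $D_{jj}=0$, then, with $0/0=0$,
\begin{equation}\label{cross}
\Big\|H^{-1/2}\sym\Big(\sum_jX_jg_j^\top\Big)H^{-1/2}\Big\|_F^2\le\sum_j\|g_j\|^2/D_{jj}.
\end{equation}
\end{lemma}
\begin{proof}
Put $b_{jl}^\pm=(e_j\pm\operatorname{sign}(W_{jl})e_l)/2$ and $W_\pm=\sum_{j,l}|W_{jl}|\,b^\pm_{jl}(b_{jl}^\pm)^\top$. Then $W=W_+-W_-$ and $\|b_{jl}^\pm\|_1\le1$. Define the two laws by
\[\sigma_0^2=\tfrac14,\quad\beta\sim N(0,\tfrac14D+sW_+);\qquad\qquad\sigma_1^2=\tfrac14+st,\quad\beta\sim N(0,\tfrac14D+sW_-).\]
Both have the form \eqref{model} with $v=1$, and each $b_a$ has at most two nonzero entries. The covariance matrices of $y$ satisfy $V_0,V_1\succeq H/4$ and $V_1-V_0=s(tI-XWX^\top)$. The two Kullback--Leibler divergences between these laws sum to
\[\tfrac12\tr\{V_0^{-1}(V_1-V_0)V_1^{-1}(V_1-V_0)\}\le8\|H^{-1/2}(V_1-V_0)H^{-1/2}\|_F^2 .\]
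Pinsker's inequality, applied to the smaller divergence, gives the first claim. For \eqref{cross}, write $\sum_jX_jg_j^\top=(XD^{1/2})G$, where $G$ has rows $g_j^\top/\sqrt{D_{jj}}$. Then use $\|H^{-1/2}XD^{1/2}\|_\op\le1$ and $H\succeq I$.
\end{proof}

If the total variation distance is at most $1/4$, then under the first law a valid interval contains both noise variances with probability at least $1-2\alpha-1/4\ge1/4$. Its expected length is then at least $st/4$.

Let $\delta=\delta(X)$. By \eqref{prog}, the dual norm of $I$ with respect to $N_X$ is $1/\delta$. The norm $N_X$ is the support function of the compact convex set of matrices
\[E+\sym\Big(\sum_jX_jg_j^\top\Big)+XWX^\top,\qquad\|E\|_F+\sum_j\|g_j\|+\|W\|_1\le1,\]
with $E$ and $W$ symmetric. This set is therefore the dual unit ball, so $\delta I$ has such a representation. Apply Lemma~\ref{two} with this $W$, with $D_{jj}=\|g_j\|$, $t=\delta$ and $s=1/\{8(\delta\vee1)\}$. The total variation distance is at most
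\[\sqrt2\,s\Big\{\|E\|_F+\Big(\sum_j\|g_j\|\Big)^{1/2}\Big\}\le\frac{\sqrt2}8\cdot\frac54<\frac14 .\]
Since $st=(\delta\wedge1)/8$, the bound follows. \qed

\section{Proof of Theorem~\ref{t2}}\label{aB}
\paragraph{A comparison matrix.} Put $m=\lfloor n/2\rfloor$. For a matrix $Z$ with $n$ rows, let $Z_1,Z_2$ be its first two blocks of $m$ rows, and let $S_r=Z_r^\top Z_r/m$. For symmetric $\Omega$, set
\[A_\Omega=\sym\begin{pmatrix}I_m/m&-Z_1\Omega Z_2^\top/m^2\\0&0\end{pmatrix},\]
with an extra zero row and column if $n$ is odd. Then $\tr A_\Omega=1$. For any vectors $a_j$, with $f_{jl}=a_j^\top S_1(I-\Omega S_2)a_l$,
\begin{equation}\label{ident}
\begin{aligned}
(Za_j)^\top A_\Omega(Za_l)&=(f_{jl}+f_{lj})/2,\\
\|A_\Omega Za_j\|&\le\big(\|Z_1a_j\|+\|Z_1\Omega S_2a_j\|+\|Z_2\Omega S_1a_j\|\big)/m,\\
\|A_\Omega\|_F^2&=1/m+\|Z_1\Omega Z_2^\top\|_F^2/(2m^4).
\end{aligned}
\end{equation}
Put $q=3\log(np)$, and write $\|\zeta\|_{L^q}=(\E\|\zeta\|^q)^{1/q}$. The expected maximum of $O(p^2)$ random variables is at most $C$ times their largest $L^q$ norm.

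\paragraph{Reweighting.} Let $d=n+d_\lambda$ and $\eta=Bq\sqrt d/m$. We may assume $\lambda\le1$ and $\eta\le1$, so that $Bq\le\sqrt m$. Whitened rows can have heavy tails. We remove them with a population version of the reweighting in Cohen et al.\ (2015). For $w:\R^p\to[0,1]$, put $\Sigma_w=\E\,w(x)xx^\top$ and
\[(\Psi w)(x)=1\wedge\frac{2d}{x^\top(\Sigma_w+\lambda I)^{-1}x}.\]
The map $\Psi$ preserves the pointwise order. Its iterates starting from the constant $1$ therefore decrease, and by dominated convergence their limit $w$ is a fixed point. Define
\[z=\sqrt{w(x)}\,(\Sigma_w+\lambda I)^{-1/2}x,\qquad a_j=(\Sigma_w+\lambda I)^{1/2}e_j,\qquad\Gamma=\E zz^\top=\Sigma_w(\Sigma_w+\lambda I)^{-1}.\]
Then $\|z\|^2\le2d$, with equality on $\{w<1\}$. Also $\E\|z\|^2=\tr\Gamma\le d_\lambda\le d$, so $\PP(w=1)\ge1/2$. Further,
\[\Gamma\preceq I,\quad\|a_j\|^2\le2,\quad|z^\top a_j|\le B,\quad\E(z^\top a_j)^2\le1,\quad|a_j^\top(\Gamma-\Gamma^2)a_l|=\lambda|\Gamma_{jl}|\le\lambda .\]

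Let $Z$ have the rows $z_i$ obtained from the $x_i$, and let $D=\diag(w(x_i))$. The matrix $\tilde X=D^{1/2}X$ has columns $Za_j$. Take $\Omega=I$ and $A=D^{1/2}A_ID^{1/2}$. Then $N_X(A)\le N_{\tilde X}(A_I)$. The trace of $A$ is $m^{-1}\sum_{i\le m}w(x_i)$, which by Chebyshev's inequality is at least $1/4$ except with probability $4/m\le4\eta$. It remains to show that $\E N_{\tilde X}(A_I)\le C(\lambda+\eta)$.

\paragraph{Moment bounds.} We use Rosenthal's inequality in Hilbert space (Pinelis, 1994, Theorem 4.1). Since $m\le e^q$, it gives for independent centered random vectors
\begin{equation}\label{ros}
\Big\|\sum_{i\le m}\zeta_i\Big\|_{L^q}\le C\Big(\sqrt{qm}\max_i\|\zeta_i\|_{L^2}+q\max_i\|\zeta_i\|_{L^q}\Big).
\end{equation}
For a fixed vector $u$, this implies
\begin{align}
\|a_j^\top(S_r-\Gamma)u\|_{L^q}&\le CB\big(\sqrt{q/m}\,\|u\|+(q/m)\|z^\top u\|_{L^q}\big),\label{r1}\\
\|Z_ru\|_{L^q}&\le C\big(\sqrt{qm}\,\|u\|+q\|z^\top u\|_{L^q}\big).\label{r2}
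\end{align}
For \eqref{r2}, take $\zeta_i=\pm(z_i^\top u)e_i$ with independent random signs. Since $|z^\top u|\le\sqrt{2d}\|u\|$, the bound \eqref{r1} is at most $C\eta\|u\|$.

Put $h_l=S_2a_l$, and let $z$ be independent of $h_l$. We claim that
\begin{equation}\label{hb}
\|h_l\|_{L^q}\le C\sqrt{qd/m},\qquad\|z^\top h_l\|_{L^q}\le C\sqrt d .
\end{equation}
The vector $h_l$ is an average of the vectors $(z_i^\top a_l)z_i$, which have mean $\Gamma a_l$, $L^2$ norm at most $\sqrt{2d}$ and length at most $B\sqrt{2d}$. So \eqref{ros} gives $\|h_l\|_{L^q}\le\sqrt2+C\sqrt{qd/m}+C\eta$, and the first bound follows because $d\ge m$. For the second, $|z^\top\Gamma a_l|\le2\sqrt d$, while \eqref{r1}, applied conditionally with $u=z$, bounds $z^\top(S_2-\Gamma)a_l$ by $C\eta\sqrt d$ in $L^q$.

Now decompose
\[f_{jl}=a_j^\top(\Gamma-\Gamma^2)a_l+a_j^\top(S_1-\Gamma)a_l-a_j^\top\Gamma(S_2-\Gamma)a_l-a_j^\top(S_1-\Gamma)h_l .\]
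The first term is at most $\lambda$ in absolute value. The next two have $L^q$ norm at most $C\eta$, by \eqref{r1} with $u=a_l$ and $u=\Gamma a_j$. For the last, apply \eqref{r1} conditionally on $Z_2$ and then use \eqref{hb}. Its $L^q$ norm is at most
\[CB\big(\sqrt{q/m}\sqrt{qd/m}+q\sqrt d/m\big)\le C\eta .\]
In the same way, \eqref{r2} and \eqref{hb} give $\|Z_1h_j\|_{L^q}/m\le C\eta$, and the same bound holds with the blocks exchanged. Also $\|Z_1a_j\|/m\le B/\sqrt m\le\eta$. Finally, $\E\|Z_1Z_2^\top\|_F^2=m^2\|\Gamma\|_F^2\le m^2d$, so $\E\|A_I\|_F^2\le2\eta^2$. By \eqref{ident}, $\E N_{\tilde X}(A_I)\le C(\lambda+\eta)$. The last assertion of the theorem follows on letting $\lambda\to0$. \qed

\section{Proof of Theorem~\ref{t3}(a)}\label{aC}
Write $X=Z\Sigma^{1/2}$ with $Z$ standard Gaussian, so that $X_j=Za_j$ and $\|a_j\|=1$.

\paragraph{Upper bound.} Keep $m$, $q$ and $A_\Omega$ from Appendix~\ref{aB}, with $\Omega$ attaining $\Delta_0$. We may assume $q\le m$, since otherwise $\log(np)\Delta\ge c$. For a unit vector $a$, the vector $(S_r-I)a$ has the law of
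\[(\chi_m^2/m-1)a+(\chi_m/m)(I-aa^\top)g,\]
where $g$ is an independent standard Gaussian vector. Hence, for any fixed matrix $K$,
\[\|K(S_r-I)a\|_{L^q}\le C\sqrt{q/m}\,\|K\|_F .\]
In particular, $h_l=\Omega S_2a_l$ satisfies $\|h_l\|_{L^q}\le C\sqrt{qn}\,\Delta$. We have
\[f_{jl}=a_j^\top(I-\Omega)a_l+(a_l-h_l)^\top(S_1-I)a_j-(\Omega a_j)^\top(S_2-I)a_l .\]
Conditioning on $Z_2$ in the middle term gives $\|f_{jl}\|_{L^q}\le Cq\Delta$. Since $\|Z_ru\|_{L^q}\le C\sqrt m\|u\|$ for fixed $u$, the second line of \eqref{ident} has $L^q$ norm at most $C\sqrt q\,\Delta$. Finally, $\E\|A_\Omega\|_F^2\le1/m+\|\Omega\|_F^2/m^2\le C\Delta^2$. Therefore $\E\,\delta(X)\le Cq\Delta$.

\paragraph{Lower bound.} The objective defining $\Delta_0$ is the maximum of
\[\tr(E\Omega)+\sum_jg_j^\top\Omega a_j+\sum_{j,l}W_{jl}\,a_j^\top(I-\Omega)a_l\]
over the compact convex set $n\|E\|_F+\sqrt n\sum_j\|g_j\|+\|W\|_1\le1$, with $E,W$ symmetric. By the minimax theorem, some point of this set satisfies
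\[\Sigma^{1/2}W\Sigma^{1/2}=E+\sym\Big(\sum_ja_jg_j^\top\Big),\qquad\tr(\Sigma^{1/2}W\Sigma^{1/2})=\Delta_0 .\]
It follows that
\[XWX^\top-\Delta_0I=\{ZEZ^\top-(\tr E)I\}-\Big(\sum_ja_j^\top g_j\Big)I+\sym\Big(\sum_jX_j(Zg_j)^\top\Big).\]
Apply Lemma~\ref{two} with $D_{jj}=\sqrt n\|g_j\|$, $t=\Delta_0$ and $s=1/16$. These choices do not depend on $X$. We have $\E\|ZEZ^\top-(\tr E)I\|_F^2=n(n+1)\|E\|_F^2$ and $\E\|Zg_j\|^2=n\|g_j\|^2$. By \eqref{cross}, the total variation distance between the two joint laws of $(X,y)$ is at most
\[\sqrt2\,s\Big\{\sqrt2\,n\|E\|_F+\sqrt n\sum_j\|g_j\|+\Big(\sqrt n\sum_j\|g_j\|\Big)^{1/2}\Big\}\le\frac{\sqrt2(\sqrt2+1)}{16}<\frac14 .\]
So $L_\Sigma\ge\Delta_0/64$. Taking instead $W=D=0$ and $t=n^{-1/2}$ gives $L_\Sigma\ge n^{-1/2}/64$. \qed

\section{Proof of Theorem~\ref{t3}(b)}\label{aD}
Put $t=\sqrt{\log(ep/n)}$ and $\nu=n(n+1)/2$. We may assume that $n$ exceeds a universal constant.

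\paragraph{Upper bound.} As in the analysis of EigenPrism, we use the independence of the singular values and singular vectors of a Gaussian matrix. We combine it with a volume estimate in the style of Gluskin (1989). If $t^2\ge n/8$ there is nothing to prove, so we may assume $\log p\le n/4$.

Let $k=100d$. Write $X_j=Za_j$, where $Z$ is an $n\times k$ standard Gaussian matrix and the $a_j\in\R^k$ are unit vectors. Put $S=ZZ^\top/k$ and $u_j=S^{-1/2}X_j$. By the polar decomposition of $Z$, the family $(u_j)$ is independent of $S$. The events
\[\mathcal E=\{I/2\preceq S\preceq2I\},\qquad\mathcal F=\{\max_j\|u_j\|^2\le8n\}\]
each have probability at least $1-Ce^{-n/4}$. This follows from the usual bounds on extreme Gaussian singular values and on $\chi^2_n$ tails.

Condition on $(u_j)$ in $\mathcal F$. In the $\nu$-dimensional Euclidean space of symmetric matrices, consider the symmetric convex body
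\[K=\big\{U:\ \|U\|_F\le1,\ \ \max_j\|Uu_j\|\le1,\ \ \max_{j,l}|u_j^\top Uu_l|\le t\big\}.\]
On $\mathcal E$, every $U\in K$ gives a matrix $A=S^{-1/2}US^{-1/2}$ with $N_X(A)\le2t$ and $\tr A=\langle U,S^{-1}\rangle$. It suffices to show that $\max_{U\in K}\langle U,S^{-1}\rangle\ge cn/\sqrt d$ with high probability.

\emph{The polar body $K^\circ$ has small volume.} Let $\Xi$ be standard Gaussian in this space. We have $\E\|\Xi\|_F^2\le n^2$, and Gaussian concentration gives $\PP(\|\Xi u_j\|>2\sqrt n\|u_j\|)\le e^{-n/2}$. So with probability at least $1/2$, both $\|\Xi\|_F\le16n$ and $\max_j\|\Xi u_j\|\le16n$. Each $u_j^\top\Xi u_l$ is centered Gaussian with standard deviation at most $8n$. It therefore exceeds $16nt$ in absolute value with probability at most $e^{-2t^2}=n^2/(ep)^2$.

The Khatri--\v Sid\'ak lemma states that the Gaussian measure of the intersection of a symmetric convex set and a symmetric slab is at least the product of their measures. Hence
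\[\vol(16nK)\ge\PP(\Xi\in16nK)\ge\tfrac12\{1-n^2/(ep)^2\}^{p^2}\ge\tfrac12e^{-\nu}.\]
The Blaschke--Santal\'o inequality bounds $\vol(K)\vol(K^\circ)$ by the squared volume of the Euclidean unit ball, which is at most $(C/n)^{2\nu}$. So $\vol(K^\circ)\le(C/n)^\nu$.

\emph{The matrix $S^{-1}$ has a bounded density.} In the Bartlett decomposition $kS=LL^\top$, the lower triangular entries of $L$ are independent and have densities bounded by one. The Jacobian of $L\mapsto LL^\top$ is $2^n\prod_iL_{ii}^{n-i+1}$, and $L_{ii}^2\ge k/2$ on $\mathcal E$. Thus the density of $S$ on $\mathcal E$ is at most $(C\sqrt d)^\nu$. Inversion multiplies it by $(\det S)^{n+1}\le4^\nu$.

Combining the two estimates and using independence,
\[\PP\big(\mathcal E,\ S^{-1}\in\epsilon nd^{-1/2}K^\circ\bigm|(u_j)\big)\le(C\sqrt d)^\nu\,(\epsilon n/\sqrt d)^\nu\,(C/n)^\nu\le e^{-\nu}\]
for a small universal $\epsilon$. So, except with probability $Ce^{-n/4}$, some $U\in K$ has $\langle U,S^{-1}\rangle>\epsilon n/\sqrt d$. Then $\delta(X)\le2t\sqrt d/(\epsilon n)$, which proves the upper bound.

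\paragraph{Lower bound for $\Sigma=I$.} If $p\le2n$, use $\delta(X)\ge n^{-1/2}$. Otherwise, let $A$ solve \eqref{prog}. Then
\[1=\tr A\le\|A\|_F\,\|I-XX^\top/p\|_F+\delta(X).\]
Since $\E\|I-XX^\top/p\|_F^2\le2n^2/p$, with probability at least $7/8$ either $\delta(X)\ge1/2$ or $\|A\|_F\ge\sqrt p/(8n)$. This settles the case $p\ge n^2$. It applies equally to i.i.d.\ random sign entries, which shows that the rate $\sqrt p/n$ in Theorem~\ref{t2} cannot be improved.

For $2n<p<n^2$, two further facts hold with probability $1-Ce^{-cn}$. First, $XX^\top\succeq cpI$. Second, $\max_l|X_l^\top u|\ge ct\|u\|$ for all $u\in\R^n$. The second is the dual form of the $\ell_1$-quotient property of Gaussian matrices (Gluskin, 1989; Foucart and Rauhut, 2013, Theorem 11.19). Therefore
\[\delta(X)\ge\max_{j,l}|X_l^\top AX_j|\ge ct\max_j\|AX_j\|\ge ct\|AX\|_F/\sqrt p\ge c't\|A\|_F .\]
Together with the bound on $\|A\|_F$, this completes the proof. \qed

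\section{Proof of Theorem~\ref{t4}}\label{aE}
Constants in this appendix may depend on $\kappa$. We use Schur's bound $\|P\circ Q\|_\op\le\max_jP_{jj}\,\|Q\|_\op$ for $P,Q\succeq0$. It shows that $G=\Sigma\circ\Sigma$ has spectrum in $[1/\kappa,\kappa]$, so $M\asymp p$. For any fixed symmetric $W$,
\begin{equation}\label{net}
\|ZWZ^\top-(\tr W)I\|_\op=O_P\big(\sqrt n\|W\|_F+n\|W\|_\op\big).
\end{equation}
To see this, apply the Hanson--Wright inequality (Rudelson and Vershynin, 2013) to $Z^\top u$ for each $u$ in a $1/4$-net of the unit sphere of size $9^n$.

Let $R_w=I-X\diag(w)X^\top$. Let $R^\circ$ minimize $\|R_w\|_F$ over $w\in\R^p$, and put $\Lambda=\|R^\circ\|_F^2$. The matrix $R^\circ$ is the projection of $I$ onto the orthogonal complement of the $X_jX_j^\top$. So if $\Lambda>0$, then $A^\circ=R^\circ/\Lambda$ and $\|A^\circ\|_F^2=1/\Lambda$.

\paragraph{Step 1: $\Lambda\ge(1-o_P(1))n^2/M$.} The squared off-diagonal entries of $R_w$ sum to $w^\top Hw$, where $H=\sum_{i\ne k}(x_ix_i^\top)\circ(x_kx_k^\top)$. We first show that $H\succeq(1-o_P(1))n^2G$.

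Let $x_i'=x_i\mathbf 1\{\|x_i\|_\infty^2\le C\log p\}$, with $C$ so large that truncation occurs with probability at most $p^{-4}$. Then $\Sigma-\E x_i'x_i'^\top$ is positive semidefinite with diagonal entries $O(p^{-2})$. For a set of indices $\mathcal I$, write $S_{\mathcal I}=\sum_{i\in\mathcal I}x_ix_i^\top$. For any fixed $Q\succeq0$,
\[S_{\mathcal I}\circ Q\succeq\sum_{i\in\mathcal I}\diag(x_i')\,Q\,\diag(x_i').\]
The summands are independent and positive semidefinite. Each has norm at most $C\|Q\|_\op\log p$ and mean at least $\Sigma\circ Q-Cp^{-2}\|Q\|_\op I$.

The matrix Chernoff inequality (Tropp, 2012) states the following. A sum of independent positive semidefinite $p\times p$ matrices, each of norm at most $b$, whose mean is at least $\mu I$, is at least $(1-\epsilon)\mu I$ except with probability $pe^{-\epsilon^2\mu/(2b)}$. Fix $\epsilon>0$, a set $\mathcal I$ of size $\lfloor n/2\rfloor$, and its complement $\mathcal J$. We apply the inequality twice, after conjugating by $G^{-1/2}$.
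\begin{itemize}
\item With $Q=\Sigma$ and the rows in $\mathcal J$, it gives $\Sigma\circ S_{\mathcal J}\succeq(1-2\epsilon)|\mathcal J|G$, except with probability $pe^{-c\epsilon^2n/\log p}\to0$.
\item Condition on these rows. With probability tending to one, $\|S_{\mathcal J}\|_\op\le Cp$. With $Q=S_{\mathcal J}$ and the rows in $\mathcal I$, it gives $S_{\mathcal I}\circ S_{\mathcal J}\succeq(1-4\epsilon)|\mathcal I||\mathcal J|G$, except with probability $pe^{-c\epsilon^2n^2/(p\log p)}\to0$.
\end{itemize}
These probability bounds do not depend on $\mathcal I$. By Markov's inequality, the last conclusion holds for a fraction $1-o_P(1)$ of all sets $\mathcal I$, and $S_{\mathcal I}\circ S_{\mathcal J}\succeq0$ for the rest. The average of $S_{\mathcal I}\circ S_{\mathcal J}/(|\mathcal I||\mathcal J|)$ over $\mathcal I$ is $H/\{n(n-1)\}$. This proves the claim about $H$.

Let $s_j=\|X_j\|^2/n$. Since $\E\|s-\mathbf 1\|^2=O(p/n)$, we have $s^\top G^{-1}s=(1+o_P(1))M$. The squared diagonal entries of $R_w$ sum to at least $n(1-s^\top w)^2$, and $w^\top Gw\ge(s^\top w)^2/(s^\top G^{-1}s)$. Hence
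\[\Lambda\ge\min_{u\in\R}\big\{n(1-u)^2+(1-o_P(1))u^2n^2/M\big\}=(1-o_P(1))n^2/M,\]
where the last step uses $n/M\to0$.

\paragraph{Step 2: nearly optimal weights with small entries.} The entries of $G$ are nonnegative, and its row sums are $(\Sigma^2)_{jj}\le\kappa$. So the truncated Neumann series $\omega=\kappa^{-1}\sum_{i<k}(I-G/\kappa)^i\mathbf 1$ satisfies
\[\|\omega\|_\infty\le2^k,\qquad\|\omega-G^{-1}\mathbf 1\|\le\kappa(1-\kappa^{-2})^k\sqrt p .\]
Let $k\to\infty$ slowly enough that $2^k\sqrt p/n\to0$, and put $w=\omega/(\mathbf 1^\top\omega)$. The matrix $W=\Sigma^{1/2}\diag(w)\Sigma^{1/2}$ has $\tr W=1$ and $\|W\|_F^2=w^\top Gw\sim1/M$. Also $\|W\|_\op\le\kappa\|w\|_\infty\le C2^k/p$.

Write $R=R_w=I-ZWZ^\top$. Its squared off-diagonal entries have expected sum $n(n-1)\|W\|_F^2\sim n^2/M$, and its squared diagonal entries have expected sum $O(n/M)$. By Step 1, $\|R\|_F^2\ge\Lambda\ge(1-o_P(1))n^2/M$. A random variable that is nonnegative, at least $1-o_P(1)$, and has mean tending to one converges to one in probability. So both $\|R\|_F^2$ and $\Lambda$ equal $(1+o_P(1))n^2/M$. This is the first assertion of the theorem.

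By Pythagoras, $\|R-R^\circ\|_F^2=\|R\|_F^2-\Lambda=o_P(\Lambda)$. By \eqref{net}, $\|R\|_\op=O_P(\sqrt{n/p}+2^kn/p)=o_P(n/\sqrt M)$. Consequently
\begin{equation}\label{negl}
\|A^\circ\|_\op=o_P(\|A^\circ\|_F),\qquad\sum_i(A^\circ_{ii})^2=o_P(\|A^\circ\|_F^2).
\end{equation}

\paragraph{Step 3: asymptotic normality.} Take any sequence of laws in $\mathcal Q_n$. Write $y=F\xi$ as in Section 2.1, so that $V=FF^\top=\sigma^2I+X\diag(\tau)X^\top$. The matrix $\Sigma^{1/2}\diag(\tau)\Sigma^{1/2}$ has trace $1-\sigma^2$, and both its operator norm and its squared Frobenius norm are at most $\kappa r_n/n$. By \eqref{net}, $\|V-I\|_\op=O_P(\sqrt{r_n})$. The variance formula for quadratic forms then gives $\|y\|^2/n\to1$ in probability.

We have $T^\circ-\sigma^2=\xi^\top Q\xi-\tr Q$ with $Q=F^\top A^\circ F$. Since $V$ is close to $I$, $\|Q\|_F=(1+o_P(1))\|A^\circ\|_F$, and \eqref{negl} gives $\|Q\|_\op=o_P(\|Q\|_F)$. The only nonzero diagonal entries of $Q$ are the $\sigma^2A_{ii}^\circ$, and their contribution is negligible by \eqref{negl}. By de Jong (1987), a quadratic form with zero diagonal in independent standardized variables with bounded fourth moments is asymptotically normal if the ratio of its operator norm to its Frobenius norm tends to zero. Applying this conditionally on $X$ gives $(T^\circ-\sigma^2)/(\sqrt2\|A^\circ\|_F)\to N(0,1)$. The sequence of laws was arbitrary, so the convergence is uniform.

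\paragraph{Step 4: the lower bound.} Take all variables $\xi$ Gaussian and, for $h\in\R$, set
\[\sigma^2(h)=\frac12+\frac{h\sqrt{2M}}n,\qquad\tau_j(h)=\frac1{2p}-\frac{h\sqrt{2M}}n\,w_j .\]
These sum to one. By the choice of $k$, $\tau_j(h)\in[0,1/p]$ for each fixed $h$ and all large $n$, so these laws lie in $\mathcal Q_n$. The conditional covariance of $y$ is
\[V_h=V_0^{1/2}(I+hK)V_0^{1/2},\qquad K=(\sqrt{2M}/n)\,V_0^{-1/2}RV_0^{-1/2}.\]
By Steps 2 and 3, $\|K\|_F^2\to2$ and $\|K\|_\op\to0$ in probability. Under $h=0$, the vector $g=V_0^{-1/2}y$ is standard Gaussian given $X$, and the log-likelihood ratio of $h$ to $0$ is
\[\tfrac h2(g^\top Kg-\tr K)-\tfrac{h^2}4\|K\|_F^2+o_P(1)=h\,\zeta_n-\tfrac{h^2}2+o_P(1),\qquad\zeta_n\xrightarrow{d}N(0,1).\]
The family is thus locally asymptotically normal with Fisher information one, and $n\{\sigma^2(h)-\sigma^2(0)\}/\sqrt{2M}=h$. The local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5) bounds the limiting worst-case risk from below by $\E\,\ell(N(0,1))$ for every subconvex loss $\ell$. The losses $\ell(u)=u^2$ and $\ell(u)=\mathbf 1\{|u|>z\}$ give the two stated inequalities. \qed

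\end{document}
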